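\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption*}{Standing Assumption}

\newcommand{\Zb}{{\mathbb{Z}}}
\newcommand{\Qb}{{\mathbb{Q}}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\OO{{\mathcal O}}
\def\T{{\mathcal T}}
\def\U{{\mathcal U}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\spn{\operatorname{span}}
\def\image{\operatorname{Im}}
\def\id{\operatorname{id}}

\begin{document}

\title{The Images of Endomorphisms of Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
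We show that the image of every homomorphism between Leavitt path algebras of finite graphs, over any field, is undistorted: an element of length $k$ in the image has a preimage of length at most $Ck$. The constant $C$ is explicit and doubly exponential in the length of the homomorphism, and this order of growth is optimal. We obtain a finite if and only if condition for invertibility of an arbitrary endomorphism, and an algorithm deciding whether it restricts to an automorphism of the diagonal MASA. In particular, invertibility of polynomial endomorphisms of graph $C^*$-algebras is decidable.
\end{abstract}

\noindent {\bf MSC 2020}: 16S88, 16W20, 46L40

\section{Introduction}

This paper is concerned with recognizing the automorphisms among the endomorphisms of a graph algebra. The problem goes back to Cuntz \cite{Cun}, who parametrized the unital endomorphisms of $\OO_n$ by unitaries, via $\lambda_u(s_e)=us_e$. It is easy to write down $\lambda_u$, but hard to see from $u$ what its image is, and progress has been made one class of unitaries at a time.

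For unitaries in the algebraic part of the core, existence of an inverse of the same kind can be decided by the criteria of Conti and Szyma\'nski \cite{CS}, extended to graph algebras in \cite{CHSjfa}; see \cite{AJS} for the permutative case. The next class consists of the polynomial unitaries, that is, finite sums of words $s_\mu s_\nu^*$ with all coefficients equal to $1$. For $\OO_n$, Conti, Hong and Szyma\'nski \cite{CHSam} decided when a polynomial endomorphism restricts to an automorphism of the diagonal, and settled invertibility for a subclass. Johansen, S{\o}rensen and Szyma\'nski \cite{JSS} solved the diagonal problem for finite graphs without sinks or sources in which every cycle has an exit, in terms of synchronization of a coding graph. They left open the problem of invertibility on the entire algebra. They also left open whether, for a unitary $u$ of $L_\Zb(E)$, surjectivity on $C^*(E)$ implies surjectivity on $L_\Zb(E)$.

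A Leavitt path algebra over a field $K$ has many further endomorphisms. They may involve arbitrary coefficients, and need not respect the grading, the diagonal or the involution. Families of automorphisms of this kind are constructed in \cite{KN,NSV}, but we know of no earlier method of recognizing them in general.

Here we treat all $K$-algebra homomorphisms $\Lambda\colon L_K(F)\to L_K(E)$, for all finite graphs $E$ and $F$. Write $L_K(E)_{\le k}$ for the span of the words $S_\mu S_\nu^*$ with $|\mu|+|\nu|\le k$, put $n=|E^0|+2|E^1|+1$, and suppose that $\Lambda$ maps the generators into $L_K(E)_{\le d}$, where $d\ge1$. Our main result (Theorem \ref{main}) is that for all $k\ge 1$
\[
 \image(\Lambda)\cap L_K(E)_{\le k}\ \subseteq\ \Lambda\bigl(L_K(F)_{\le Ck}\bigr),
 \qquad\text{where } C=n^{5n^{d+1}}.
\]
In the terminology of \cite{BO}, the image is undistorted. We give three applications. Membership in the image, surjectivity and invertibility are reduced to finite systems of linear equations (Corollary \ref{invertible}). The diagonal problem of \cite{JSS} is solved for arbitrary endomorphisms (Theorem \ref{diagonal} and Corollary \ref{diagonalauto}). Both of the above questions from \cite{JSS} are answered (Corollary \ref{cstar}). The first of these applications is a counterpart of Yagzhev's algorithm for recognizing automorphisms of free associative algebras \cite{Y}.

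With arbitrary coefficients, cancellation prevents us from reading off the image from paths in a coding graph. We use instead a finitely presented module, generated by a common eigenvector of the elements $\Lambda(S_e^*)$ whose eigenvalues are free non-commuting variables. Such a module looks like a tree outside a finite dimensional subspace (Section \ref{cuts}), and this allows a linear version of the pumping argument for pushdown automata (Section \ref{trajectories}). The basis we use is modelled on the Schreier bases of Lewin \cite{Le} and of Ara and Brustenga \cite{AB}. The idea of doing linear algebra over Malcev--Neumann series in order to bound lengths of words comes from the work of Harju and Karhum\"aki \cite{HK} on multitape automata.

The last section contains two examples. The first shows that the doubly exponential growth of $C$ is unavoidable, already for polynomial automorphisms of $\OO_2$. The second shows that there is no such theorem for general finitely generated subalgebras. We make no claim that our algorithms are efficient.

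\section{Preliminaries}

\subsection{Finite graphs and their algebras}

Let $E=(E^0,E^1,r,s)$ be a directed graph. A path is a sequence $\mu=\mu_1\ldots\mu_k$ of edges with $r(\mu_j)=s(\mu_{j+1})$, and vertices are paths of length $0$. We write $E^k$ for the set of paths of length $k$, $E^*$ for the set of all finite paths, and $\mu\prec\nu$ if $\mu$ is an initial segment of $\nu$. A {\em sink} is a vertex emitting no edges. A cycle has an {\em exit} if one of its vertices emits at least two edges.

\begin{assumption*}
All graphs are finite and non-empty, and $K$ is a field. Sinks, sources and cycles without exits are allowed unless we say otherwise.
\end{assumption*}

The Leavitt path algebra $L_K(E)$ is the universal $K$-algebra generated by orthogonal idempotents $P_v$, $v\in E^0$, and elements $S_e=P_{s(e)}S_eP_{r(e)}$ and $S_e^*=P_{r(e)}S_e^*P_{s(e)}$, $e\in E^1$, subject to
\[
 S_e^*S_f=\delta_{e,f}P_{r(e)},\qquad P_v=\sum_{s(e)=v}S_eS_e^*\quad\text{if $v$ is not a sink}.
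\]
It has a $K$-linear involution $*$. As usual, $S_\mu=S_{\mu_1}\cdots S_{\mu_k}$, $S_v=P_v$ and $P_\mu=S_\mu S_\mu^*$. Let $\Pi_k(E)$ consist of the paths of length $k$ and the shorter paths which end in a sink. Then $\sum_{\mu\in\Pi_k(E)}P_\mu=1$.

The {\em diagonal} $\D$ is the span of all $P_\mu$. If $E$ has no sinks and every cycle has an exit, then $\D$ is a maximal abelian subalgebra (MASA), see \cite[Section 2.1]{JSS}. We also use the Cuntz--Krieger uniqueness theorem \cite[Theorem 6.5]{T}: if every cycle has an exit, then a homomorphism defined on $L_K(E)$ which is non-zero on each $P_v$ is injective.

\subsection{Reduced words and length}

From now on $L=L_K(E)$. We call the $S_e$ {\em real letters} and the $S_e^*$ {\em ghost letters}. For each vertex which is not a sink, declare one of the edges it emits {\em special}. A word $S_\mu S_\nu^*$ with $r(\mu)=r(\nu)$ and positive length $|\mu|+|\nu|$ is {\em reduced} unless $\mu$ and $\nu$ end with the same special edge. By \cite[Theorem 1]{AAJZ}, the $P_v$ and the reduced words form a basis of $L$. Being reduced is a condition on pairs of consecutive letters.

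If $g$ is a letter and $w=w_1w'$ is a reduced word of length at least $2$ with first letter $w_1$, then the product $gw$ is
\begin{equation}\label{rule}
 \text{a reduced word as it stands},\quad 0,\quad w',\quad\text{or}\quad w'-\sum_{f\ne e,\ s(f)=s(e)}S_fS_f^*w'.
\end{equation}
The last case occurs for $gw_1=S_eS_e^*$ with $e$ special, and all words in it are reduced. Which case occurs depends only on $g$ and $w_1$.

The space $L_{\le k}$ has a basis consisting of the $P_v$ and the reduced words of length at most $k$, and $L_{\le k}L_{\le l}\subseteq L_{\le k+l}$. With $n=|E^0|+2|E^1|+1$ we have $\dim L_{\le k}\le n^k$ for $k\ge1$. The {\em length} $\ell(x)$ of $x\in L$ is the least $k$ with $x\in L_{\le k}$. Homomorphisms are $K$-linear but need not be unital. The length $\ell(\Lambda)$ of a homomorphism is the largest of the lengths of $\Lambda(P_v)$, $\Lambda(S_e)$ and $\Lambda(S_e^*)$. Throughout, $d\ge1$ is an integer and
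\begin{equation}\label{constants}
 h=n^{d+1},\qquad c=n^{h+d+2},\qquad C=n^{5h}.
\end{equation}

\subsection{Malcev--Neumann series}\label{series}

A free group $\Gamma$ of finite rank admits a two-sided invariant total order in which the free generators are greater than $1$. The monoid they generate is then well-ordered. For a $K$-algebra $R$, the formal sums $\sum_{g\in\Gamma}x_gg$ with $x_g\in R$ and well-ordered support form a ring $R((\Gamma))$, in which $R$ commutes with $\Gamma$. If $R$ is a division ring then so is $R((\Gamma))$. For these facts see \cite[Sections 6 and 14]{Lam}.

\section{Cuts}\label{cuts}

Let $\Delta$ be a division $K$-algebra. By a {\em bimodule} we mean an $L$--$\Delta$-bimodule on which the two actions of $K$ agree. Spans and dimensions in a bimodule are taken over $\Delta$. We put $L^\Delta=L\otimes_K\Delta$ and $L^\Delta_{\le k}=L_{\le k}\otimes_K\Delta$.

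Left multiplication affects only the beginning of a long word, so it almost commutes with cutting off the end of the word. The following definition records this property.

\begin{definition}
A {\em tree filtration} of a bimodule $M$ consists of subspaces $M_0\subseteq M_1\subseteq\cdots$ with union $M$ and, for every $m\ge0$, a set of $\Delta$-linear maps $\partial\colon M\to L^\Delta$, called {\em cuts of level $m$}, such that the following hold.
\begin{description}
\item{(C1)} For $j\ge0$, we have $\eta\in M_{m+j}$ if and only if $\partial\eta\in L^\Delta_{\le j}$ for all cuts $\partial$ of level $m$.
\item{(C2)} $\partial(x\eta)-x\,\partial\eta\in L^\Delta_{\le k+1}$ for all $x\in L_{\le k}$, $\eta\in M$ and all cuts $\partial$.
\end{description}
\end{definition}

\begin{lemma}\label{regular}
The spaces $L^\Delta_{\le k}$ form a tree filtration of $L^\Delta$.
\end{lemma}
\begin{proof}
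Each reduced word $\gamma$ of length $m+1$, with first letter $\gamma_1$, gives a cut $\partial$ of level $m$. It maps a reduced word $w\gamma$ ($w$ possibly empty) to $w\gamma_1$, and all other basis elements to $0$. Condition (C1) is clear, and $\partial$ commutes with each $P_v$.

Let $g$ be a letter. By (\ref{rule}), $\partial g-g\partial$ vanishes on reduced words of length at least $m+2$. If $\eta\in L^\Delta_{\le m+1}$, then both $\partial(g\eta)$ and $g\,\partial\eta$ lie in $L^\Delta_{\le2}$. So $\partial g-g\partial$ has range in $L^\Delta_{\le 2}$. For a product $x=g_1\cdots g_k$ of letters, (C2) now follows from
\[
 \partial x-x\partial=\sum_{i=1}^k g_1\cdots g_{i-1}(\partial g_i-g_i\partial)g_{i+1}\cdots g_k. \qedhere
\]
\end{proof}

For the rest of this section, $M$ is the quotient of $L^\Delta$ by a sub-bimodule generated by elements of $L^\Delta_{\le d}$. Let $\xi$ be the image of $1$ and let $V$ be the image of $L^\Delta_{\le d}$. Choose subspaces $U$ and $W$, invariant under all $P_v$, such that
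\[
 V+\sum_eS_e^*V=V\oplus U,\qquad V+\sum_eS_e(V\oplus U)=V\oplus W.
\]
Note that $P_vW=0$ if $v$ is a sink. Choose bases $\U$ of $U$ and $\W$ of $W$ such that each basis vector $u$ satisfies $P_{v(u)}u=u$ for a vertex $v(u)$.

\begin{lemma}\label{ghost}
The vectors $S_\nu^*u$, where $u\in\U$, $\nu\in E^*$ and $s(\nu)=v(u)$, are linearly independent modulo $V$.
\end{lemma}
\begin{proof}
Form the space $Y=V\oplus\bigoplus[\nu,u]\Delta$ with one symbol for each such pair, and identify $[v(u),u]$ with $u$. Then $Y=\bigoplus_vY_v$, where $Y_v$ is spanned by $P_vV$ and the $[\nu,u]$ with $r(\nu)=v$. Define $T_e\colon Y_{s(e)}\to Y_{r(e)}$ by $T_e\eta=S_e^*\eta\in V\oplus U$ for $\eta\in P_{s(e)}V$, and $T_e[\nu,u]=[\nu e,u]$. Suppose that $v$ is not a sink and that $\eta\in Y_v$ is killed by all $T_e$ with $s(e)=v$. Then $\eta\in V$, and so $\eta=\sum_eS_eS_e^*\eta=0$.

Put $Y^{(k)}=\bigoplus_{\mu\in\Pi_k(E)}\mu\otimes Y_{r(\mu)}$. Map $Y^{(k)}$ to $Y^{(k+1)}$ by
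\[
 \mu\otimes\eta\mapsto\sum_{s(e)=r(\mu)}\mu e\otimes T_e\eta,
\]
leaving $\mu\otimes\eta$ unchanged if $r(\mu)$ is a sink. By the above, these maps are injective. Their direct limit $\widetilde M$ is a bimodule: $P_v$ selects the paths starting at $v$, $S_e$ adds an initial edge $e$, and $S_e^*$ removes one, the result being $0$ when this is impossible. It contains $Y=Y^{(0)}$, and $S_e^*$ acts on $Y_{s(e)}$ as $T_e$.

Thus the $P_v$ and the ghost letters act on $V$ in the same way in $M$ and in $\widetilde M$. Suppose that $\eta,\eta'\in V$ and $S_e\eta=\eta'$ in $M$. Then $\eta'\in P_{s(e)}V$ and $S_f^*\eta'=\delta_{e,f}P_{r(e)}\eta$ in both bimodules, and hence $S_e\eta=\eta'$ in $\widetilde M$ too. By induction on length, every word of length at most $d$ sends $\xi$ to the same vector of $V$ in both. So $\xi\in\widetilde M$ satisfies the defining relations of $M$. The resulting bimodule map $M\to\widetilde M$ is the identity on $V$, hence on $U$, and it sends $S_\nu^*u$ to $[\nu,u]$.
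\end{proof}

\begin{proposition}\label{tree}
The bimodule $M$ has a tree filtration such that $V\subseteq M_0$, $L_{\le k}\,\xi\subseteq M_k$ and $\dim M_k\le n^{k+d+2}$ for all $k\ge0$.
\end{proposition}
\begin{proof}
Let $w$ be a reduced word and $u\in\U\cup\W$, with $wP_{v(u)}=w$. Call the expression $wu$ {\em admissible} if either $u\in\U$ and $w$ ends with a ghost letter, or $u\in\W$ and $w$ ends with a real letter. We first show that $\U$, $\W$ and the admissible vectors together are linearly independent modulo $V$.

Let $Y\subseteq M$ be the span of $V$ and the vectors of Lemma \ref{ghost}. It is invariant under the ghost letters. Let $\X$ be the family consisting of $\W$ and the admissible vectors $S_eS_\nu^*u$ with $u\in\U$. We claim that $\X$ is independent modulo $Y$. Suppose
\[
 \omega+\sum S_eS_\nu^*u\,a_{e,\nu,u}=\eta+\sum S_\nu^*u\,b_{\nu,u},\qquad \omega\in W,\ \eta\in V,
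\]
with coefficients in $\Delta$. Applying $S_e^*$ and using $S_e^*W\subseteq V\oplus U$, we get
\[
 \sum_{\nu,u} S_\nu^*u\,a_{e,\nu,u}\equiv\sum_{u,\ r(\nu)=s(e)}S_{\nu e}^*u\,b_{\nu,u}\pmod{V\oplus U}.
\]
All paths $\nu$ on the left have positive length, and if $e$ is special then none of them ends with $e$. So Lemma \ref{ghost} gives $b_{\nu,u}=0$ whenever $r(\nu)$ is not a sink. The right hand side then vanishes for every $e$, and all $a_{e,\nu,u}$ are $0$. Multiplying the original relation by the sum of the $P_v$ over non-sinks gives $\omega\in V$, so $\omega=0$. This proves the claim.

The vectors not covered by Lemma \ref{ghost} are the $S_\mu\chi$ with $\chi\in\X$ and $P_{r(\mu)}\chi=\chi$. Suppose $\sum_\mu S_\mu\chi_\mu\in Y$ for a non-empty sum with $0\neq\chi_\mu\in P_{r(\mu)}\spn\X$. Apply $S_\mu^*$ for a longest $\mu$ which occurs. Since ghost letters map $\X$ into $Y$, we obtain $\chi_\mu\in Y$, a contradiction. Independence follows.

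Let $M_0=V\oplus U\oplus W$, and let $M_k$ be spanned by $M_0$ and the admissible $wu$ with $w$ of length at most $k$. Every letter maps $M_k$ into $M_{k+1}$. Indeed, on $M_0$ this follows from the choice of $U$ and $W$, on $wu$ with $w$ a letter from the defining relations of $L$, and on the other $wu$ from (\ref{rule}). Each $M_k$ is also invariant under the $P_v$. Hence $L_{\le k}\,\xi\subseteq M_k$ and $M=\bigcup_k M_k$. Moreover $M_k$ lies in the image of $L^\Delta_{\le k+d+2}$, which gives the bound on dimension.

Each admissible $\gamma u$ with $\gamma$ of length $m+1$ defines a cut of level $m$. It sends an admissible $w\gamma u$ to $w\gamma_1$, and vanishes on $M_0$ and on all other admissible vectors. Conditions (C1) and (C2) are checked exactly as in Lemma \ref{regular}.
\end{proof}

\section{Trajectories}\label{trajectories}

In this section, $\Delta\subseteq\Delta'$ are division $K$-algebras. We fix finitely many elements $x_i\in L_{\le d}$, and elements $t_i\in\Delta'$ which commute with $\Delta$. For a bimodule $M$ we put $M'=M\otimes_\Delta\Delta'$ and define a $\Delta'$-linear operator on $M'$ by
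\begin{equation}\label{theta}
 \Theta(\eta\otimes a)=\sum_ix_i\eta\otimes t_ia.
\end{equation}
In particular, $\Theta$ acts on $L'=L\otimes_K\Delta'$. A tree filtration of $M$ extends to $M'$, with spaces $M_k'=M_k\otimes_\Delta\Delta'$ and cuts $\partial\otimes\id$, still denoted $\partial$. By (C2),
\begin{equation}\label{commutator}
 (\partial\Theta-\Theta\partial)M'\subseteq L'_{\le d+1}.
\end{equation}

\begin{definition}
A {\em trajectory} is a sequence $(\zeta_j)$ in $L'$, indexed by an interval of integers and with finitely many non-zero terms, such that $\zeta_j-\Theta\zeta_{j-1}\in L'_{\le d+1}$ whenever both terms are defined.
\end{definition}

\begin{lemma}\label{pumping}
All terms of a trajectory indexed by $\Zb$ lie in $L'_{\le h}$.
\end{lemma}
\begin{proof}
Identify a sequence with $\sum_j\zeta_j\tau^j$, where $\tau$ is a central variable. The trajectories indexed by $\Zb$ form a right module $\T$ over $\Delta'[\tau,\tau^{-1}]$. This ring is a Noetherian domain, so it has a division ring of fractions and its modules have an additive rank. The map $1-\tau\Theta$ is injective, as one sees from terms of lowest order. It embeds $\T$ in $L'_{\le d+1}[\tau,\tau^{-1}]$, so $\T$ has rank at most $n^{d+1}=h$.

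Let $\T_k$ be the submodule of trajectories with all terms in $L'_{\le k}$. The quotient $\T_{k+1}/\T_k$ is torsion free, so it has positive rank unless it is zero. Thus $\T_k=\T_{k+1}$ for some $k\le h$.

Let $m\ge0$ and $(\zeta_j)\in\T_{m+k+1}$. For each cut $\partial$ of $L'$ of level $m$, the sequence $(\partial\zeta_j)$ belongs to $\T_{k+1}$ by (C1) and (\ref{commutator}). So it belongs to $\T_k$, and (C1) gives $(\zeta_j)\in\T_{m+k}$. Hence $\T=\T_k$.
\end{proof}

\begin{lemma}\label{half}
Let $(\zeta_j)$ be a trajectory in $L'_{\le h+1}$, indexed either by $j\ge0$ or by $j\le0$. Then $\zeta_j\in L'_{\le h}$ for $|j|\ge c$.
\end{lemma}
\begin{proof}
Consider the first case. Since $\dim L'_{\le h+1}\le c$, there is a non-trivial relation $\sum_{i=0}^c\zeta_ia_i=0$ with $a_i\in\Delta'$. Put $\eta_j=\sum_{i=0}^c\zeta_{j+i}a_i$ for $j\ge0$, and $\eta_j=0$ for $j<0$. As $\eta_0=0$, this is a trajectory indexed by $\Zb$, and so all $\eta_j$ lie in $L'_{\le h}$.

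Let $i$ be the least index with $a_i\ne0$. If the lemma fails, let $j\ge c$ be the largest index with $\zeta_j\notin L'_{\le h}$. Then $\eta_{j-i}\equiv\zeta_ja_i$ modulo $L'_{\le h}$, a contradiction. The second case is the same, starting from a relation $\sum_i\zeta_{-i}a_i=0$ and putting $\eta_j=\sum_i\zeta_{j-i}a_i$ for $j\le0$ and $\eta_j=0$ for $j>0$.
\end{proof}

\begin{proposition}\label{descent}
Let $M$ be a bimodule with a tree filtration and let $k\ge0$. Let $(\zeta_j)_{j\in\Zb}$ be a sequence in $M'$ with finitely many non-zero terms, such that
\[
 \zeta_0-\Theta\zeta_{-1}\in M'_{k+d}\qquad\text{and}\qquad \zeta_j-\Theta\zeta_{j-1}\in M'_d\quad\text{for }j\ne0.
\]
Then $\zeta_j\in M'_h$ whenever $|j|>kc$.
\end{proposition}
\begin{proof}
We show by induction on $i=0,\ldots,k$ that $\zeta_j\in M'_{h+k-i}$ for $j\ge ic$ and for $j\le-1-ic$. By (C1) and (\ref{commutator}), every cut of level $k$ turns $(\zeta_j)$ into a trajectory indexed by $\Zb$. So Lemma \ref{pumping} and (C1) give the case $i=0$.

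Suppose the claim holds for some $i<k$, and let $\partial$ be a cut of level $k-i-1$. Then $(\partial\zeta_j)_{j\ge ic}$ and $(\partial\zeta_j)_{j\le-1-ic}$ are trajectories in $L'_{\le h+1}$. By Lemma \ref{half}, $\partial\zeta_j\in L'_{\le h}$ for $j\ge(i+1)c$ and for $j\le-1-(i+1)c$. Now (C1) gives the claim for $i+1$.
\end{proof}

Our first application concerns powers of a single element. It will take care of cycles without exits.

\begin{corollary}\label{laurent}
Let $Q\in L$ be an idempotent, let $g$ be invertible in $QLQ$, and let $y\in QL$. Assume that $g,y\in L_{\le d}$. If $z\in L_{\le k}$ lies in the span of the elements $y_i=g^iy$, $i\in\Zb$, then it lies in the span of those with $|i|\le(k+1)c$.
\end{corollary}
\begin{proof}
Write $z=\sum_{i=-p}^qa_iy_i$ with $p,q\ge0$ and $p+q$ minimal, and put $a_i=0$ for all other $i$. If $p>0$, then $a_{-p}\ne0$ and $y_{-p},\ldots,y_{-1}$ are independent, since a relation between them, multiplied by a power of $g$, would eliminate $y_{-p}$. Likewise, if $q>0$, then $a_q\ne0$ and $y_0,\ldots,y_{q-1}$ are independent. Put
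\[
 \zeta_j=\sum_{i<-j}a_iy_{i+j}\quad(j\ge0),\qquad \zeta_j=-\sum_{i\ge-j}a_iy_{i+j}\quad(j<0).
\]
Then $\zeta_0-g\zeta_{-1}=z-a_0y$, and $\zeta_j-g\zeta_{j-1}=-a_{-j}y$ for $j\ne0$. Proposition \ref{descent}, with $\Delta=\Delta'=K$, $M=L$ and $\Theta=g$, gives $\zeta_j\in L_{\le h}$ for $|j|>kc$. By triangularity, each of the lists $\zeta_0,\ldots,\zeta_{p-1}$ and $\zeta_{-1},\ldots,\zeta_{-q}$ is independent. Hence $p,q\le kc+1+n^h\le(k+1)c$.
\end{proof}

\section{The image of a homomorphism}

Throughout this section, $\Lambda\colon L_K(F)\to L$ is a non-zero homomorphism with $\ell(\Lambda)\le d$. We write
\[
 Q_v=\Lambda(P_v),\qquad A_\mu=\Lambda(S_\mu),\qquad B_\mu=\Lambda(S_\mu^*).
\]
If we delete the vertices with $Q_v=0$ and all edges incident with them, then the remaining $Q_v,A_e,B_e$ satisfy the relations of the smaller graph, and the spaces $\Lambda(L_K(F)_{\le k})$ do not change. So we assume that {\bf all $Q_v$ are non-zero}. They are then linearly independent, and $|F^0|\le n^d$.

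The simple cycles of $F$ without exits are pairwise disjoint, and a path which meets one of them never leaves it. Let $G$ be the graph obtained from $F$ by deleting one edge from each of these cycles. Every cycle of $G$ has an exit, and a vertex which is not a sink of $G$ emits the same edges in $G$ as in $F$. So the $Q_v$ and the $A_e,B_e$ with $e\in G^1$ define a homomorphism on $L_K(G)$, which is injective by the uniqueness theorem. In particular,
\begin{equation}\label{independent}
 \text{the $Q_v$, $A_\mu$ and $B_\mu$, for $\mu\in G^*$ with $|\mu|\ge1$, are linearly independent.}
\end{equation}
We put $\B=\spn_K\{B_\nu\mid\nu\in G^*\}$.

\begin{lemma}\label{eventually}
Let $z\in\image(\Lambda)$. Then the following hold.
\begin{description}
\item{(i)} $B_\mu z\in\B$ for all sufficiently long $\mu\in G^*$.
\item{(ii)} If $w$ is a sink of $G$, then $Q_wz$ is a finite sum $\sum_\nu f_\nu B_\nu$, where $\nu\in G^*$, $r(\nu)=w$ and $f_\nu\in Q_wLQ_w$.
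\end{description}
\end{lemma}
\begin{proof}
We may assume that $z=A_\alpha B_\beta$ with $\alpha,\beta\in F^*$ and $r(\alpha)=r(\beta)$.

Ad (i). If $|\mu|\ge|\alpha|+|F^0|$ and $B_\mu z\ne0$, then $\mu=\alpha\mu'$ and $B_\mu z=B_{\beta\mu'}$. A path of $G$ which starts on a cycle of $F$ without exit has length less than $|F^0|$. So $r(\beta)=s(\mu')$ is not on such a cycle, and $\beta\mu'\in G^*$.

Ad (ii). We may assume that $s(\alpha)=w$. Then either $\alpha=w$, or $\alpha$ runs along a cycle without exit. Extending $\alpha$ and $\beta$ along this cycle does not change $z$, so we may also assume that $r(\alpha)=w$. Write $\beta=\nu\beta'$, where $\nu$ ends at the first visit of $\beta$ to $w$. Then $\nu\in G^*$ and $z=(A_\alpha B_{\beta'})B_\nu$.
\end{proof}

Our task is to say how long $\mu$ has to be in part (i). Let $\Gamma$ be the free group on generators $\sigma_e$, $e\in G^1$, ordered as in Section \ref{series}, and let $\Delta=K((\Gamma))$. For $\mu\in G^k$ put $\sigma_\mu=\sigma_{\mu_k}\cdots\sigma_{\mu_1}$, with $\sigma_v=1$.

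\begin{definition}
The {\em coding module} $M$ of $\Lambda$ is the quotient of $L^\Delta$ by the sub-bimodule generated by the elements $B_e\otimes1-Q_{r(e)}\otimes\sigma_e$, $e\in G^1$.
\end{definition}

As before, $\xi$ is the image of $1$. We put $\xi_v=Q_v\xi$ and $Z=\sum_v\xi_v\Delta$. By induction on length,
\begin{equation}\label{eigen}
 B_\mu\xi=\xi_{r(\mu)}\sigma_\mu\qquad\text{for }\mu\in G^*.
\end{equation}
Thus $\B\xi\subseteq Z$. The next two lemmas provide an approximate converse.

\begin{lemma}\label{nonzero}
If $w$ is a sink of $G$, then the quotient map $L^\Delta\to M$ is injective on $LQ_w\otimes\Delta$. Furthermore, $\xi_v\ne0$ for every vertex $v$.
\end{lemma}
\begin{proof}
The ring $L((\Gamma))$ is a bimodule. It contains $L^\Delta$ as the set of series whose coefficients span a finite dimensional subspace of $L$. Let $w$ be a sink of $G$ and put $\Psi=\sum A_\mu\sigma_\mu$, summed over all $\mu\in G^*$ with $r(\mu)=w$. Then $B_e\Psi=Q_{r(e)}\Psi\sigma_e$ for $e\in G^1$, so $\xi\mapsto\Psi$ defines a bimodule map $M\to L((\Gamma))$. Since $Q_w\Psi=Q_w$, its composition with the quotient map is the identity on $LQ_w\otimes\Delta$. This proves the first claim.

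If a path $\mu\in G^*$ leads from $v$ to a sink $w$, then $B_\mu\xi_v=\xi_w\sigma_\mu\ne0$. Otherwise infinitely many paths of $G$ start at $v$. In that case put $\Psi=\sum_{\mu\in G^*}A_\mu\sigma_\mu$. Now $B_e\Psi=Q_{r(e)}\Psi\sigma_e+B_e$, so $\xi\mapsto\Psi$ defines a bimodule map $M\to L((\Gamma))/L^\Delta$. By (\ref{independent}) we have $Q_v\Psi\notin L^\Delta$, and hence $\xi_v\ne0$.
\end{proof}

\begin{lemma}\label{detect}
Let $z\in\image(\Lambda)$ and suppose that $z\xi\in Z$. Then $B_\mu z\in\B$ for all $\mu\in G^*$ with $|\mu|\ge|F^0|$.
\end{lemma}
\begin{proof}
The elements $\sigma_\nu$, for paths $\nu$ ending at a given vertex $w$, are linearly independent over $K$. So by (\ref{eigen}) and Lemma \ref{nonzero}, the map $x\mapsto x\xi$ is injective on $Q_w\B$.

Fix $\mu$, put $v=s(\mu)$ and write $Q_vz\xi=\xi_va$ with $a\in\Delta$. Choose $m\ge|\mu|$ so large that Lemma \ref{eventually}(i) applies to paths of length $m$. Let $\Pi$ be the set of paths in $\Pi_m(G)$ which start at $v$. For $\kappa\in\Pi$ we have
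\begin{equation}\label{kappa}
 B_\kappa z\xi=\xi_{r(\kappa)}\sigma_\kappa a .
\end{equation}
We claim that $B_\kappa z\in\B$. If $|\kappa|=m$, this holds by the choice of $m$. Otherwise $w=r(\kappa)$ is a sink, and $B_\kappa z=\sum f_\nu B_\nu$ as in Lemma \ref{eventually}(ii). Then (\ref{kappa}) and Lemma \ref{nonzero} give $\sum f_\nu\otimes\sigma_\nu=Q_w\otimes\sigma_\kappa a$. Thus every $f_\nu$ lies in $KQ_w$, as claimed.

It now follows from (\ref{kappa}) that, for every $\kappa\in\Pi$, the element $\sigma_\kappa a$ is a finite $K$-linear combination of $\sigma_\nu$ with $r(\nu)=r(\kappa)$. In particular, $a$ has finite support. Let $g\in\Gamma$ be in this support. For every $\kappa\in\Pi$ we have $g=\sigma_\kappa^{-1}\sigma_\nu$ for such a path $\nu$. Cancelling the longest common final segment of $\kappa$ and $\nu$, we obtain the freely reduced form $g=\sigma_\alpha^{-1}\sigma_\beta$, where $\alpha\prec\kappa$ and $r(\alpha)=r(\beta)$. This form is unique, so $\alpha$ is an initial segment of every $\kappa\in\Pi$. Thus each edge of $\alpha$ is the only edge emitted by its source. Since all cycles of $G$ have exits, $|\alpha|<|F^0|$. Consequently $\mu=\alpha\mu'$ and $\sigma_\mu g=\sigma_{\beta\mu'}$.

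Summing over the support of $a$, we find $x\in Q_{r(\mu)}\B$ with $x\xi=\xi_{r(\mu)}\sigma_\mu a=B_\mu z\xi$. If $\mu\rho\in\Pi$, then $B_\rho(B_\mu z-x)$ belongs to $Q_{r(\rho)}\B$ and kills $\xi$, so it is $0$. Multiplying by $A_\rho$ and summing over all such $\rho$ gives $B_\mu z=x$.
\end{proof}

\begin{proposition}\label{delay}
Let $z\in\image(\Lambda)\cap L_{\le k}$ and $N=(k+2)c$. For every $\mu\in G^N$ we have
\[
 B_\mu z\in\spn_K\{B_\nu\mid\nu\in G^*\}\qquad\text{and}\qquad zA_\mu\in\spn_K\{A_\nu\mid\nu\in G^*\}.
\]
\end{proposition}
\begin{proof}
Give the coding module the tree filtration of Proposition \ref{tree}. Then $Z\subseteq M_0$, $z\xi\in M_k$ and $\dim M_h\le c$. Let $\Gamma'$ be a second copy of $\Gamma$, with elements $t_\mu$ corresponding to $\sigma_\mu$, and put $\Delta'=\Delta((\Gamma'))$. Define $\Theta$ by (\ref{theta}), using the pairs $B_e,t_e$ with $e\in G^1$. The space $Z'=Z\otimes_\Delta\Delta'$ is $\Theta$-invariant. For $\eta=z\xi\otimes1$ and $j\ge1$ we have
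\[
 \Theta^j\eta=\sum_{\mu\in G^j}B_\mu z\xi\otimes t_\mu .
\]
These $t_\mu$ are independent over $\Delta$. So $\Theta^j\eta\in Z'$ if and only if $B_\mu z\xi\in Z$ for all $\mu\in G^j$. By Lemma \ref{eventually}(i), there is a least $J\ge0$ with $\Theta^J\eta\in Z'$.

Put $\zeta_j=\Theta^j\eta$ for $0\le j<J$, and $\zeta_j=0$ for all other $j$. This sequence satisfies the hypothesis of Proposition \ref{descent}, so $\zeta_j\in M'_h$ for $j>kc$. The vectors $\zeta_0,\ldots,\zeta_{J-1}$ are independent, because applying a suitable power of $\Theta$ to a relation between them would give $\Theta^{J-1}\eta\in Z'$. Hence $J\le kc+1+c$.

Thus $B_\mu z\xi\in Z$ for all $\mu\in G^*$ of length $(k+1)c+1$. Since $c-1\ge n^d\ge|F^0|$, Lemma \ref{detect} applied to these elements $B_\mu z$ gives the first assertion. The second is the first one for the homomorphism $x\mapsto\Lambda(x^*)^*$ and the element $z^*$.
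\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $E$ and $F$ be finite graphs, let $K$ be a field, and let $\Lambda\colon L_K(F)\to L_K(E)$ be a $K$-algebra homomorphism with $\ell(\Lambda)\le d$, where $d\ge1$. Put $n=|E^0|+2|E^1|+1$ and $C=n^{5n^{d+1}}$. Then for all $k\ge1$
\[
 \image(\Lambda)\cap L_K(E)_{\le k}\subseteq\Lambda\bigl(L_K(F)_{\le Ck}\bigr).
\]
\end{theorem}
\begin{proof}
We may assume that $\Lambda\ne0$, and use the conventions of this section. Let $z\in\image(\Lambda)\cap L_{\le k}$, and put $N=(k+2)c$ and $N'=(k+2dN+1)c\ge N$. We have
\[
 z=\sum_{\mu,\nu\in\Pi_N(G)}A_\mu z_{\mu\nu}B_\nu,\qquad\text{where } z_{\mu\nu}=B_\mu zA_\nu\in L_{\le k+2dN}.
\]
We claim that each $z_{\mu\nu}$ belongs to $\Lambda(L_K(F)_{\le N'})$. There are three cases.

Suppose first that $|\mu|=|\nu|=N$. By the first assertion of Proposition \ref{delay}, $z_{\mu\nu}$ is a combination of elements $A_\alpha$ with $|\alpha|\le N$ and elements $B_\beta$. By the second, it is a combination of elements $A_\alpha$ and elements $B_\beta$ with $|\beta|\le N$. All these paths lie in $G$. By (\ref{independent}), only paths of length at most $N$ occur.

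Suppose next that $|\mu|=N$ and $|\nu|<N$, so that $\nu$ ends in a sink of $G$. For $\beta\in G^*$, the product $B_\beta A_\nu$ is then either $0$ or $A_{\nu'}$ for a final segment $\nu'$ of $\nu$. The claim follows from Proposition \ref{delay}. The case $|\mu|<N=|\nu|$ is symmetric.

Suppose finally that $w=r(\mu)$ and $w'=r(\nu)$ are both sinks of $G$. The space $Q_w\image(\Lambda)Q_{w'}$ is $0$ if $w\ne w'$, and it is $KQ_w$ if $w=w'$ is a sink of $F$. Otherwise $w=w'$ lies on a simple cycle of $F$ without exit. Summing over the edges of this cycle, put $Q=\sum Q_{s(e)}$ and $g=\sum A_e$. Then $g$ has inverse $\sum B_e$ in $QLQ$. Each $g^iQ_w$ equals $A_\alpha$ or $B_\alpha$ for a path $\alpha$ of length $|i|$, and the span of these elements contains $Q_w\image(\Lambda)Q_w$. The claim follows from Corollary \ref{laurent} with $y=Q_w$.

So $z$ has a preimage of length at most
\[
 2N+N'\le(3+2dc)N\le3dc^2(k+2)\le9dc^2k.
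\]
Since $h\ge2^{d+1}$, we have $c\le n^{2h}$ and $9d\le n^h$. Therefore $9dc^2\le n^{5h}=C$.
\end{proof}

\begin{remark}
For injective $\Lambda$, the theorem holds with $K$ replaced by any integral domain, such as $\Zb$. Indeed, $\Lambda$ remains injective over the field of fractions, so the short preimage found there is the only preimage.
\end{remark}

\section{Automorphisms of the algebra and of the diagonal}

When we speak of algorithms, we assume that $K$ is computable, that is, its operations and its equality relation are effective. The graphs and the images of the generators are part of the input.

\begin{corollary}\label{invertible}
Let $\Lambda\colon L_K(F)\to L_K(E)$ and $C$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $\Lambda$ is onto if and only if all generators $P_v,S_e,S_e^*$ of $L_K(E)$ lie in the span of the finitely many elements $\Lambda(S_\mu S_\nu^*)$ with $|\mu|+|\nu|\le C$.
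\item If $\Lambda$ is an isomorphism, then $\ell(\Lambda^{-1})\le C$.
\item There are algorithms which decide whether a given element lies in $\image(\Lambda)$, whether $\Lambda$ is onto, and whether $\Lambda$ is an isomorphism. They compute a preimage, respectively the inverse, when there is one.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts 1 and 2 are the case $k=1$ of the theorem. In the basis of reduced words, the theorem turns membership in the image into a finite system of linear equations. This also decides surjectivity. If $\Lambda$ is onto, compute a preimage of each generator. Then $\Lambda$ is an isomorphism exactly when these preimages satisfy the relations of $L_K(E)$, and the homomorphism $\Lambda'$ they define satisfies $\Lambda'\Lambda=\id$ on the generators of $L_K(F)$.
\end{proof}

We turn to the diagonal. It is infinite dimensional in general, so we have to reduce the inclusion $\D\subseteq\image(\Lambda)$ to finitely many membership questions. For polynomial endomorphisms of the Cuntz algebras such a reduction was found in \cite[Section 3]{CHSam}.

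Let $\A\subseteq L$ be a subalgebra generated by elements of $L_{\le d}$. A path $\mu\in E^d$ is {\em branching} if some path leads from $r(\mu)$ to a vertex which emits at least two edges. A {\em shortening} of $\mu$ is an element $x\in\A$ such that $xS_\mu=\sum_\nu a_\nu S_\nu$, with distinct paths $\nu$ and non-zero scalars $a_\nu$, where $|\nu|<d$ for at least one $\nu$. Its {\em height} is the largest of the lengths $|\nu|$.

\begin{lemma}\label{shortening}
If $P_\alpha\in\A$ for all $\alpha$ with $|\alpha|\le d+|E^0|$, then every branching $\mu\in E^d$ has a shortening which is a product of generators of $\A$.
\end{lemma}
\begin{proof}
Let $H$ be the span of the $S_\nu$ with $|\nu|\ge d$. The generators of $\A$ map $H$ into $\spn\{S_\nu\mid\nu\in E^*\}$. There is a path $\omega$ of length at most $|E^0|$ which starts at $r(\mu)$ and ends with a non-special edge. Then $P_{\mu\omega}S_\mu=S_{\mu\omega}S_\omega^*$ is a reduced word outside $H$. So some product of generators takes $S_\mu$ out of $H$, and a shortest such product is a shortening.
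\end{proof}

In the next theorem and in part 1 of its corollary, $*$ may also be taken conjugate linear with respect to an involution of $K$.

\begin{theorem}\label{diagonal}
Let $\A\subseteq L_K(E)$ be a $*$-closed subalgebra generated by elements of length at most $d$. Then $\D\subseteq\A$ if and only if there is an $l\ge0$ such that
\begin{description}
\item{(i)} every branching $\mu\in E^d$ has a shortening of height at most $l$, and
\item{(ii)} $P_\alpha\in\A$ for all $\alpha$ with $|\alpha|\le d+2l$.
\end{description}
\end{theorem}
\begin{proof}
Necessity follows from Lemma \ref{shortening}. For sufficiency, suppose inductively that $P_\alpha\in\A$ for $|\alpha|\le m$, where $m\ge d+2l$. Fix a path $\mu\omega$ of length $m$ with $|\mu|=d$. We must show that $P_{\mu\omega e}\in\A$ for each edge $e$ with $s(e)=r(\omega)$. If $\mu$ is not branching, then $P_{\mu\omega e}=P_\mu$. Otherwise take $x$ as in (i), write $xS_\mu=\sum a_\nu S_\nu$, and let $\rho$ be a shortest path occurring in this sum.

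Call $e$ {\em exceptional} if $\omega e\prec\kappa\omega$ for some cycle $\kappa$ with $1\le|\kappa|\le l$. There is at most one such edge. Indeed, suppose that also $\omega e'\prec\kappa'\omega$. Then $\omega e\prec\kappa\kappa'\omega$ and $\omega e'\prec\kappa'\kappa\omega$. Since $|\omega|\ge2l$, we get $\kappa\kappa'=\kappa'\kappa$, and so $e=e'$.

If $\nu\ne\rho$ occurs in the sum and $P_{\rho\omega e}S_{\nu\omega}\ne0$, then $\nu=\rho\kappa$ with $|\kappa|\ge1$ and $\omega e\prec\kappa\omega$. So for non-exceptional $e$ we have
\[
 P_{\rho\omega e}\,x\,P_{\mu\omega}=a_\rho S_{\rho\omega e}S_{\mu\omega e}^*.
\]
The left hand side lies in $\A$, as $|\rho\omega e|\le m$. Thus $\A$ contains $y=S_{\rho\omega e}S_{\mu\omega e}^*$ and $y^*y=P_{\mu\omega e}$. The exceptional edge, if there is one, is dealt with by subtracting these projections from $P_{\mu\omega}$.
\end{proof}

\begin{corollary}\label{diagonalauto}
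The following questions are decidable.
\begin{enumerate}
\item Given a homomorphism $\Lambda\colon L_K(F)\to L_K(E)$ with $*$-closed image, does the image contain $\D$?
\item Given a graph $E$ without sinks in which every cycle has an exit, and any endomorphism $\Lambda$ of $L_K(E)$, does $\Lambda$ restrict to an automorphism of $\D$?
\end{enumerate}
\end{corollary}
\begin{proof}
Ad 1. Use Corollary \ref{invertible} to test the hypothesis of Lemma \ref{shortening}. If it fails, the answer is no. If it holds, search through products of generators until every branching $\mu\in E^d$ has a shortening. Let $l$ bound their heights, and test condition (ii) of Theorem \ref{diagonal}.

Ad 2. We claim that the answer is yes if and only if
\begin{description}
\item{(a)} every $Q_v$ is a non-zero element of $\D$,
\item{(b)} $A_e\D B_e\subseteq\D$ for every edge $e$, and
\item{(c)} $\image(\Lambda)$ is $*$-closed and contains $\D$.
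\end{description}
Conditions (a) and (b) imply that $\Lambda$ is injective and $\Lambda(\D)\subseteq\D$. An element $x$ with $\Lambda(x)\in\D$ then commutes with $\D$, so it lies in $\D$. Hence (c) gives $\Lambda(\D)=\D$.

Conversely, suppose that $\Lambda$ restricts to an automorphism of $\D$. Only the $*$-closedness needs proof. For $x\in\D$ put $x'=A_exB_e\in\D$. Then $A_ex=x'A_e$ and $xB_e=B_ex'$. Since $*$ fixes $\D$ pointwise, $A_e^*A_e$ and $B_eB_e^*$ commute with $\D$ and thus belong to $\D$. As $A_eB_e\in\D$ is self-adjoint, we have $A_e^*=(A_e^*A_e)B_e$ and $B_e^*=A_e(B_eB_e^*)$, and both lie in the image.

Condition (a) is checked directly, and (c) by Corollary \ref{invertible} and part 1. For (b), let $\mu\in E^d$ and write $A_eS_\mu=\sum a_\nu S_\nu$ and $S_\mu^*B_e=\sum b_\rho S_\rho^*$. Then
\[
 A_eP_{\mu\omega}B_e=\sum_{\nu,\rho}a_\nu b_\rho S_{\nu\omega}S_{\rho\omega}^* .
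\]
We may choose $\omega$ ending with a non-special edge, and then the words on the right are distinct and reduced. So (b) holds if and only if, for all $e$ and $\mu$, we have $a_\nu b_\rho=0$ whenever $\nu\ne\rho$.
\end{proof}

Finally we return to the setting of \cite{JSS}. A unitary $u\in L_\Zb(E)$ commuting with all $P_v$ determines a $*$-endomorphism $\Lambda_u$ of $L_\Zb(E)$ by $\Lambda_u(P_v)=P_v$ and $\Lambda_u(S_e)=uS_e$. It extends to every $L_K(E)$, and to an endomorphism $\lambda_u$ of $C^*(E)$. All polynomial endomorphisms are of this form. For them, the equivalence of 1 and 2 below is contained in \cite[Section 3]{CHSjfa}, and we adapt the argument given there.

\begin{corollary}\label{cstar}
Suppose that $E$ has no sinks or sources and that every cycle has an exit. Let $u\in L_\Zb(E)$ be a unitary commuting with all $P_v$, and define $C$ by (\ref{constants}) with $d=\ell(u)+1$. The following are equivalent, and in particular decidable.
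\begin{enumerate}
\item $\lambda_u$ is an automorphism of $C^*(E)$.
\item $\Lambda_u$ is an automorphism of $L_\Zb(E)$.
\item Every $S_e$ lies in $\spn_\Qb\{\Lambda_u(S_\mu S_\nu^*)\mid|\mu|+|\nu|\le C\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Both $\lambda_u$ and $\Lambda_u$ are injective, by the uniqueness theorems. So 3 implies 1, and 2 implies 3 by Corollary \ref{invertible}.

Assume 1. Every $*$-endomorphism of $L_\Zb(E)$ maps the diagonal into itself \cite{Ca}. Hence $u$ normalizes the diagonal MASA $\D_{C^*(E)}$ of $C^*(E)$, and $\lambda_u$ maps this MASA into itself. By maximality, $\lambda_u$ maps it onto itself, and so $\lambda_u^{-1}(u)$ normalizes it too. Every unitary normalizer is a product $fw$ of unitaries $f\in\D_{C^*(E)}$ and $w\in L_\Zb(E)$, by \cite[Theorem 10.1]{HPP}; see also \cite[Section 3]{CHSjfa}. Write $\lambda_u^{-1}(u)=fw$ in this way. Then $\lambda_u(f)=u\Lambda_u(w)^*$ lies in $L_\Zb(E)\cap\D_{C^*(E)}$. Applying the conditional expectation onto the diagonal, we see that this unitary is an integer combination of projections $P_\mu$, so its spectrum lies in $\{1,-1\}$. Thus $f=1-2p$ for a projection $p\in\D_{C^*(E)}$, and such a projection is a finite sum of $P_\mu$. Consequently $u=\Lambda_u(fw)$ belongs to $\Lambda_u(L_\Zb(E))$, and so does every $S_e=u^*\Lambda_u(S_e)$.
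\end{proof}

\section{Examples}

In both examples, $E$ has one vertex and $p\ge2$ edges, denoted $1,\ldots,p$. Thus $C^*(E)=\OO_p$ and $n=2p+2$.

\begin{example}\label{sharp}
For every $m\ge2$ we construct a polynomial automorphism $\Lambda_u$ such that, over any field,
\[
 \ell(\Lambda_u)\le12m+18\qquad\text{and}\qquad\ell(\Lambda_u^{-1})\ge2^{p^m-1}-1.
\]
Consider the $p^m$ paths $112\,e_12\,e_22\ldots e_m2$ of length $2m+3$, where the edges $e_i$ are arbitrary. We call them {\em blocks} and enumerate them as $\gamma,\alpha_0,\ldots,\alpha_k$, with $k=p^m-2$. Put $\beta_j=\gamma\alpha_{j-1}\alpha_{j-1}$ for $j=1,\ldots,k$. None of the paths $\alpha_0,\ldots,\alpha_k,\beta_1,\ldots,\beta_k$ is an initial segment of another. Hence
\[
 u=1+\sum_{j=1}^k\left(S_{\alpha_j}S_{\beta_j}^*+S_{\beta_j}S_{\alpha_j}^*-P_{\alpha_j}-P_{\beta_j}\right)
\]
is a self-adjoint polynomial unitary, and $\ell(\Lambda_u)\le6(2m+3)$.

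A proper non-empty final segment $\rho$ of a block is not equal to $1$ and does not begin with $11$, so $uS_\rho=S_\rho$. It follows that $\Lambda_u(S_\alpha)=uS_\alpha$ for every block $\alpha$. Therefore, for $j=1,\ldots,k$,
\[
 \Lambda_u(S_{\alpha_0})=S_{\alpha_0},\qquad\Lambda_u(S_{\alpha_j})=S_{\beta_j},\qquad\Lambda_u(S_\gamma)S_{\alpha_{j-1}}^2=uS_{\beta_j}=S_{\alpha_j}.
\]
Define $\omega_0=\alpha_0$ and $\omega_j=\gamma\omega_{j-1}\omega_{j-1}$. By induction, $\Lambda_u(S_{\omega_j})=S_{\alpha_j}$. So the image of the $*$-endomorphism $\Lambda_u$ contains all $S_{\alpha_j}$ and $S_{\beta_j}$, hence $u$, and hence every $S_e=u\Lambda_u(S_e)$. Thus $\Lambda_u$ is an automorphism. Its inverse maps $S_{\alpha_k}$ to $S_{\omega_k}$, and $|\omega_k|=(2^{k+1}-1)|\alpha_k|$. This gives the lower bound.

Together with Theorem \ref{main}, the example shows the following for large $d$. The greatest length of the inverse of an automorphism of $L_K(E)$ of length at most $d$, and also the best constant in Theorem \ref{main}, are of the form $2^{p^{\theta d}}$, with $\theta$ between two positive absolute constants. We have not determined the precise asymptotic value of $\theta$.
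\end{example}

\begin{example}
The elements $S_1,\ldots,S_p$ generate a free associative algebra inside $L_\Qb(E)$. Umirbaev \cite{U} proved that membership in finitely generated subalgebras of free associative algebras is undecidable. So for general finitely generated subalgebras of Leavitt path algebras there is no computable bound on the number of generators that have to be multiplied together in order to express a given element. In particular, Theorem \ref{main} and the membership algorithm of Corollary \ref{invertible} both fail if $L_K(F)$ is replaced by a free algebra.
\end{example}

\end{document}
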